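\documentclass{report}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[chapter]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sup}{\mathcal{S}}
\newcommand{\Cost}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ker}{\mathcal{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cg}{\langle}
\newcommand{\cd}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\ruot}{\mathsf{Ruot}}
\newcommand{\BrSch}{\mathsf{BrSch}}
\newcommand{\Init}{\mathsf{Init}}
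\newcommand{\step}[2]{\par\vspace{5pt}\noindent\underline{Step #1}: #2.\par\vspace{2pt}}

\title{The branching Schr\"odinger problem without relaxation:\\ exact value, potentials and loss of minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The branching Schr\"odinger problem asks for the law closest in entropy to a branching Brownian motion among those with given initial and final intensities. Baradat and Lavenant proved that the lower semi-continuous envelope of its value is the sum of an initial term and of a regularized unbalanced optimal transport cost. We compute the value itself, on the torus, for every branching mechanism with finite mean, every initial law and every pair of intensities. If the initial intensity is nonzero and the final one is absolutely continuous, it is the static initial cost plus the transport cost, with no envelope. In all other nontrivial cases it is infinite.

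We then construct optimal potentials and characterize the existence of a minimizer. For binary branching the dimension matters. If the initial intensity is bounded from below and the static problem has a minimizer, then so does every problem of finite value in dimensions $1$ and $2$. From dimension $3$ on, every nonzero initial intensity of finite static cost has a target of finite cost that admits no minimizer.
\end{abstract}

\tableofcontents

\chapter{Introduction}

Minimizing the entropy with respect to Brownian motion under two marginal constraints gives, up to an initial term, the value of a regularized optimal transport problem \cite{Leo14,GLR17}. Baradat and Lavenant \cite{BL} found the counterpart of this fact for masses that vary in time. Brownian motion is replaced by a branching Brownian motion (BBM), and the transport problem by a regularized unbalanced optimal transport (RUOT) problem. Their identity is weaker than the classical one. Constraints on intensities are not closed, and what they identify is the lower semi-continuous (l.s.c.) envelope of the entropic value. For a given pair of intensities, this is only a lower bound on the value. It does not even tell whether a competitor exists.

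\emph{The purpose of this work is to remove the relaxation.} We find the value at every pair of intensities, under no additional assumption, and we then ask whether it is attained.

\section{The two problems}

We keep the setting of \cite{BL}. The space is $\T^d=\R^d/\mathbb Z^d$ and time runs in $[0,1]$. We write $\M_+$ for the finite nonnegative measures on $\T^d$, $|\rho|$ for the mass of $\rho$, and $\cg\theta,\rho\cd=\int\theta\D\rho$. We fix a diffusivity $\nu>0$ and rates $q_k\geq0$, $k \in \mathbb N$, with $q_1=0$ and $\sum_k kq_k<\infty$. We set
\[
\lambda:=\sum_kq_k,\qquad \Phi(z):=\sum_kq_kz^k\in[0,\infty],\qquad f(z):=\Phi(z)-\lambda z .
\]
Particles follow independent Brownian motions with generator $\frac\nu2\Delta$, and each of them is replaced by $k$ particles at rate $q_k$. We call $M_t$ the sum of the Dirac masses at the particles alive at time $t$, and $N:=|M_1|$. The law of $(M_t)$, on the space $\Omega$ of c\`adl\`ag paths in $\M_+$, is denoted by $R^\xi$ when $M_0$ is a given finite configuration $\xi$, by $R^x$ when $\xi=\delta_x$, and by $R$ when $M_0$ has a given law $R_0$. We write $\E_x$ for the expectation under $R^x$.

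\paragraph{Entropy minimization.} With $H$ the relative entropy, let
\begin{align*}
\BrSch(\rho_0,\rho_1)&:=\inf\big\{\nu H(P|R)\ :\ \E_P[M_0]=\rho_0,\ \E_P[M_1]=\rho_1\big\},\\
\Init(\rho_0)&:=\inf\big\{H(P_0|R_0)\ :\ \E_{P_0}[M_0]=\rho_0\big\}.
\end{align*}
The second problem is static: it involves neither motion nor branching.

\paragraph{Transport.} Let $\Psi$ be the Legendre transform of $\Psi^*(s):=\nu\sum_kq_k(e^{(k-1)s/\nu}-1)$. Then $\ruot(\rho_0,\rho_1)$ is the infimum of
\[
\iint\Big(\frac{|v|^2}{2}+\Psi(r)\Big)\D\rho\qquad\text{under}\qquad \partial_t\rho+\operatorname{div}(\rho v)=\frac\nu2\Delta\rho+r\rho,\quad\rho(0)=\rho_0,\quad\rho(1)=\rho_1 .
\]
If $\Psi$ is not superlinear, singular source terms are allowed and are charged according to the slopes of $\Psi$ at infinity \cite[Section~2.2.1]{BL}. We only use $\ruot$ through its dual formulation, recalled in Section~\ref{sec:dual}.

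The main theorem of \cite{BL} (Theorem~3.3 there) states that, if $R_0\neq\delta_0$, the weak l.s.c.\ envelope of $\BrSch$ is $\nu L^*_{R_0}(\rho_0)+\ruot(\rho_0,\rho_1)$. Here $L^*_{R_0}$ is the Legendre transform of the log-Laplace transform of $R_0$, and it is the l.s.c.\ envelope of $\Init$.

\section{Main results}

\begin{Thm}[Exact value]\label{thm:value}
For all $\nu$, $(q_k)$, $R_0$ as above and all $\rho_0,\rho_1\in\M_+$,
\[
\BrSch(\rho_0,\rho_1)=
\begin{cases}
\nu\,\Init(\rho_0)+\ruot(\rho_0,\rho_1)&\text{if }\rho_0\neq0\text{ and }\rho_1\ll\Leb,\text{ or if }\rho_0=\rho_1=0,\\
+\infty&\text{otherwise.}
\end{cases}
\]
\end{Thm}

The second line records two evident facts: an empty population stays empty, and Brownian particles miss null sets. The theorem says that the dynamics creates no other discrepancy between the two problems. The term $\Init$ cannot be replaced by $L^*_{R_0}$ in general, by a counterexample in \cite[Section~3.5.2]{BL}.

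\begin{Cor}\label{cor:entire}
If $\Phi$ is finite on $[0,\infty)$, then $\BrSch(\rho_0,\rho_1)=\nu\,\Init(\rho_0)+\ruot(\rho_0,\rho_1)$ for all $\rho_0\neq0$ and all $\rho_1\in\M_+$.
\end{Cor}

If $|M_0|$ has all its exponential moments under $R_0$, then $\Init=L^*_{R_0}$, and this infimum is attained when it is finite \cite[Section~5.5.1]{BL}. So for a bounded number of offspring and a Poisson initial law, for instance, $\BrSch$ coincides with its envelope as soon as $\rho_0\neq0$.

To describe minimizers, we define for a Borel function $g:\T^d\to[0,\infty)$
\[
u_g(t,x):=\E_x\big[e^{\cg\log g,M_t\cd}\big]\in[0,\infty].
\]
This is the expected product of the values of $g$ at the particles alive at time $t$. A \emph{potential} is a Borel function $\theta:\T^d\to[-\infty,\infty)$, and for a given $\rho_0$ we set
\[
\Lambda(\theta):=\int\log u_{e^\theta}(1,x)\,\rho_0(\mathrm dx).
\]

\begin{Def}
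The mechanism is \emph{proliferating} if $q_k>0$ for some $k\geq2$. A pair $(\rho_0,\rho_1)$ is \emph{flexible} if the mechanism is proliferating and, in addition, $q_0>0$ or $|\rho_1|>|\rho_0|$. Otherwise it is \emph{rigid}. A potential $\theta$ is \emph{optimal} if $\theta\in L^1(\rho_1)$, $\Lambda(\theta)\in\R$ and $\nu(\cg\theta,\rho_1\cd-\Lambda(\theta))=\ruot(\rho_0,\rho_1)$.
\end{Def}

\begin{Thm}[Potentials and minimizers]\label{thm:structure}
Assume that $\rho_0\neq0$ and $\BrSch(\rho_0,\rho_1)<\infty$.
\begin{enumerate}
\item If the pair is rigid, $\BrSch(\rho_0,\rho_1)$ is attained if and only if $\Init(\rho_0)$ is.
\item If the pair is flexible, there exists an optimal potential. Given any optimal potential $\theta$, let
\[
Q^x:=\frac{e^{\cg\theta,M_1\cd}}{u_{e^\theta}(1,x)}\cdot R^x,\qquad\mu:=\rho_1-\int\E_{Q^x}[M_1]\,\rho_0(\mathrm dx).
\]
The measure $\mu$ is nonnegative and does not depend on $\theta$. Moreover,
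\[
\ruot(\rho_0,\rho_1)=\nu\int H(Q^x|R^x)\,\rho_0(\mathrm dx)+\ruot(0,\mu),\qquad\ruot(0,\mu)=\nu\cg\theta,\mu\cd .
\]
The infimum $\BrSch(\rho_0,\rho_1)$ is attained if and only if $\Init(\rho_0)$ is attained and $\mu=0$. In that case, the minimizer draws $M_0$ from the minimizer of $\Init(\rho_0)$, and then lets each initial particle $x$ evolve independently with law $Q^x$.
\end{enumerate}
\end{Thm}

Thus $\mu$ is the part of the target that minimizing sequences deliver through very rare and very large families. One could hope that $\mu$ vanishes when the number of offspring is bounded. This is false.

\begin{Thm}[Binary branching]\label{thm:binary}
Assume that $q_2>0$ and $q_k=0$ for $k\geq3$. Let $\rho_0\neq0$ be such that $\Init(\rho_0)$ is finite and attained.
\begin{enumerate}
\item[(a)] If $d\leq2$ and $\rho_0\geq c\,\Leb$ for some $c>0$, then $\BrSch(\rho_0,\rho_1)$ is attained whenever it is finite.
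\item[(b)] Assume that $\int\operatorname{dist}(x,x_0)^{-\alpha}\rho_0(\mathrm dx)<\infty$ for some $x_0\in\T^d$ and $\alpha>2$. Then there is $\rho_1$ such that $\BrSch(\rho_0,\rho_1)$ is finite and not attained. The assumption holds for every $\rho_0$ if $d\geq3$, and in any dimension if $\rho_0$ does not have full support.
\end{enumerate}
\end{Thm}

The proof of (b) does not use that $\Init(\rho_0)$ is attained. We do not treat noncompact spaces, and we do not know the analogue of Theorem~\ref{thm:binary} for general mechanisms.

\section{Earlier work}

The closest work is \cite{BL}, from which we take the setting, the dual formulation of RUOT and its link with the FKPP equation. The recovery sequences built there modify both marginals. The examples of non-attainment given there come from heavy tails of the initial population or of the offspring law, whereas Theorem~\ref{thm:binary} involves neither. For diffusions that can only be killed, Chen, Georgiou and Pavon \cite{CGP} solve an unbalanced Schr\"odinger system.

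Cao, Ren and Tan \cite{CRT} study transport by controlled branching diffusions on $\R^d$, with a fixed offspring law. Under a coercivity condition on the cost they obtain lower semi-continuity, duality and the existence of an optimal law. For the entropic cost, lower semi-continuity and existence both fail in general. They also construct extended-valued dual optimizers from an $L^1$ bound and Koml\'os' theorem \cite{Kom}, and our construction of potentials uses the same scheme.

That minimizing sequences for the entropy converge to a law which may violate the constraint is Csisz\'ar's generalized $I$-projection \cite{Csi}; see also \cite{Leo10}. The passage from approximate to exact constraints adapts the iteration in the proof of the open mapping theorem, as in the theory of convex series \cite{Jam}. On the PDE side, convex duality for the admissible data of superlinear equations goes back to Baras and Pierre \cite{BP}. The gain of regularity obtained by slightly lowering the data is in the spirit of \cite{BCMR}. The blow-up estimates of Chapter~\ref{chap:min} follow Friedman and McLeod \cite{FM} and the book \cite{QS}.

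\section{Overview of the article}

Chapter~\ref{chap:prelim} rewrites the dual of RUOT in terms of supersolutions of the FKPP equation, which form a convex set. This convexity gives a uniform integrability property that replaces the missing compactness. In Chapter~\ref{chap:value} we use it to approach the target \emph{from below}, with a remainder that is cheap to create. An infinite mixture of such approximations reaches the target exactly. Chapter~\ref{chap:min} deals with minimizers.

\chapter{Objects of interest and preliminary results}\label{chap:prelim}

This chapter gathers the analytic tools. Its main outcomes are Proposition~\ref{prop:borel}, which allows Borel potentials in the dual problem, and Lemma~\ref{lem:ui}.

\section{The FKPP equation and the dual of RUOT}\label{sec:dual}

Let $T_t$ be the semigroup generated by $\frac\nu2\Delta$. For $t>0$ its kernel is smooth and bounded from below by a positive constant. Conditioning on the first branching event shows that $u=u_g$ satisfies, everywhere and with values in $[0,\infty]$,
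\begin{equation}\label{eq:mild}
u(t)=e^{-\lambda t}T_tg+\int_0^te^{-\lambda(t-s)}T_{t-s}\Phi(u(s))\D s ;
\end{equation}
see \cite[Section~2.3.3]{BL}. Applying $T_\eps$ to this identity at time $1-\eps$ gives
\begin{equation}\label{eq:forward}
T_\eps u(1-\eps)\leq e^{\lambda\eps}u(1).
\end{equation}

Moreover, \emph{$u_g$ lies below any nonnegative function satisfying \eqref{eq:mild} with ``$\geq$''}. Indeed, the $n$-th Picard iterate of \eqref{eq:mild} started from $0$ lies below such a function. This iterate is the expectation defining $u_g$, restricted to trees with at most $n$ generations, so it increases to $u_g$.

Almost surely, $M_1$ does not charge a given Lebesgue-null set. Let $\pi_0:=R^x(N=0)$, which is positive if and only if $q_0>0$. Considering extinction and the absence of branching, we find $c_0>0$ such that for all $x$ and $g$,
\begin{equation}\label{eq:lower}
\E_x\big[e^{\cg\log g,M_1\cd}\1_{N\leq1}\big]\geq\pi_0+c_0\int g\D x .
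\end{equation}
Hence $\Lambda(\theta)$ is well defined in $[-\infty,\infty]$. When it is finite and $\rho_0\neq0$, the function $u_{e^\theta}(1)$ is bounded from below by a positive constant and its logarithm is in $L^1(\rho_0)$.

\begin{Def}
We call $\Sup$ the set of positive $w\in C^2([0,1]\times\T^d)$ such that $\partial_tw\geq\frac\nu2\Delta w+f(w)$.
\end{Def}

The set $\Sup$ contains the constant $1$, and it is \emph{convex} because $f$ is. By Duhamel's formula, $u_g\leq w$ whenever $w\in\Sup$ and $g\leq w(0)$. Since $f(z)\leq\lambda(1-z)$ on $[0,1]$, the function $y(t):=1-\frac12e^{-(\lambda+1)t}$ satisfies
\begin{equation}\label{eq:y}
\tfrac12\leq y<1,\qquad y'\geq f(y)+s_0,\qquad s_0:=\tfrac12e^{-\lambda-1}.
\end{equation}

The duality theorem of \cite[Section~2.2.2]{BL} states that, for all $\rho_0,\rho\in\M_+$, $\ruot(\rho_0,\rho)$ is the supremum of $\cg\phi(1),\rho\cd-\cg\phi(0),\rho_0\cd$ over the $C^2$ functions such that $\partial_t\phi+\frac12|\nabla\phi|^2+\frac\nu2\Delta\phi+\Psi^*(\phi)\leq0$. With $w(t)=e^{\phi(1-t)/\nu}$, it reads
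\begin{equation}\label{eq:F}
F(\rho_0,\rho):=\frac1\nu\ruot(\rho_0,\rho)=\sup_{w\in\Sup}\ \cg\log w(0),\rho\cd-\cg\log w(1),\rho_0\cd .
\end{equation}
For $\mu\in\M_+$ we set
\[
S(\mu):=F(0,\mu),\qquad\|\mu\|:=\sup_{w\in\Sup}\ \cg\log(1+w(0)),\mu\cd .
\]
The quantity $\|\mu\|$ is nondecreasing in $\mu$, and directly from the definitions,
\begin{equation}\label{eq:subadd}
0\leq F(\rho_0,\rho+\mu)\leq F(\rho_0,\rho)+S(\mu),\qquad S(\mu)\leq\|\mu\|,\qquad|\mu|\log2\leq\|\mu\| .
\end{equation}

\section{Borel potentials}

Set $A:=(2q_0+1)/s_0$ and $\eps_0:=1/(2A)$. For $\eps\in(0,\eps_0]$, set $a_\eps:=(1-A\eps)(1-\eps)\in[\frac14,1)$.

\begin{Lem}\label{lem:reg}
Let $g\geq0$ be Borel, let $u:=u_g$, and assume that $u(1)\not\equiv\infty$. Let $\eps\in(0,\eps_0]$.
\begin{enumerate}
\item There are $w_n\in\Sup$ with $w_n\geq A\eps/2$ such that $w_n(0)\to a_\eps g+A\eps/2$ a.e., and such that $w_n(1)$ converges uniformly to a continuous function bounded by $T_\eps u(1-\eps)+A\eps$.
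\item If the mechanism is proliferating, there is a constant $B$, depending only on $(q_k)$, such that everywhere
\[
T_\eps u(1-\eps)\leq B/\eps\qquad\text{and}\qquad u_{a_\eps g}(1)\leq B/\eps+1 .
\]
\end{enumerate}
\end{Lem}

\begin{proof}
Write \eqref{eq:mild} at a point where $u(1)$ is finite. It shows that $g\in L^1$ and that $\Phi(u)\in L^1([0,t]\times\T^d)$ for all $t<1$. So $u\in C([0,1);L^1)$, and $\partial_tu=\frac\nu2\Delta u+f(u)$ in the sense of distributions.

\step{1}{Smoothing and slowing down}
Let $\eta\in(0,\eps)$, and let $\chi$ be a smooth probability density with compact support in $(0,\eta)$. Define
\[
\bar u(t):=\int\chi(s)\,T_\eta u(t+s)\D s\quad(0\leq t\leq1-\eps),\qquad\tilde w(t):=T_{\eps t}\,\bar u((1-\eps)t)\quad(0\leq t\leq1).
\]
Both functions are smooth and nonnegative. Jensen's inequality gives first $\partial_t\bar u\geq\frac\nu2\Delta\bar u+f(\bar u)$, and then
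\[
\partial_t\tilde w\geq\tfrac\nu2\Delta\tilde w+(1-\eps)f(\tilde w).
\]
As $\eta\to0$, we have $\tilde w(0)\to g$ in $L^1$ and $\bar u(1-\eps)\to u(1-\eps)$ in $L^1$. Hence $\tilde w(1)\to T_\eps u(1-\eps)$ uniformly.

\step{2}{Back to the original equation}
Since $q_1=0$, we have $\Phi((1-\eps)z)\leq(1-\eps)^2\Phi(z)+2\eps q_0$. Therefore $\hat w:=(1-\eps)\tilde w$ satisfies
\[
\partial_t\hat w\geq\tfrac\nu2\Delta\hat w+f(\hat w)-2\eps q_0 .
\]
By \eqref{eq:y}, the convexity of $f$ and the inequality $As_0\geq2q_0$, the function $(1-A\eps)\hat w+A\eps\,y$ belongs to $\Sup$. The first point follows by taking a suitable sequence $\eta\to0$.

\step{3}{Universal bounds}
The first bound is obtained by a classical argument for superlinear heat equations, see \cite{QS}. Fix $x$ and let $h(t):=T_{1-t}u(t)(x)$. By \eqref{eq:mild}, $h$ is finite and locally absolutely continuous on $[0,1)$, and by Jensen's inequality
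\[
h'=T_{1-t}\Phi(u(t))(x)-\lambda h\geq f(h).
\]
There are $z_0,c>0$ such that $f(z)\geq cz^2$ for $z\geq z_0$. If $h(1-\eps)>z_0$, then $(1/h)'\leq-c$ on $[1-\eps,1)$, so that $1/h(1-\eps)\geq c\eps$. This proves the first bound. The second one follows from Fatou's lemma and the first point:
\[
u_{a_\eps g}(1)\leq\liminf_nu_{w_n(0)}(1)\leq\lim_nw_n(1)\leq B/\eps+1 .\qedhere
\]
\end{proof}

\begin{Prop}\label{prop:borel}
Let $\rho_0,\rho\in\M_+$ with $\rho\ll\Leb$ and $F(\rho_0,\rho)<\infty$. Let $\theta$ be a potential such that $u_{e^\theta}(1)\not\equiv\infty$. Then $\theta^+\in L^1(\rho)$, and the following holds.
\begin{enumerate}
\item If $\rho_0=0$, then $\cg\theta,\rho\cd\leq S(\rho)$.
\item If $\rho_0\neq0$ and $\Lambda(\theta)\in\R$, then $\cg\theta,\rho\cd-\Lambda(\theta)\leq F(\rho_0,\rho)$.
\end{enumerate}
Furthermore, $\|\rho\|<\infty$ if the mechanism is proliferating.
\end{Prop}

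\begin{proof}
Let $g:=e^\theta$ and $u:=u_g$. We test \eqref{eq:F} with the functions $w_n$ of Lemma~\ref{lem:reg}. Since $\rho\ll\Leb$, Fatou's lemma yields
\begin{equation}\label{eq:key}
\big\cg\log(a_\eps g+A\eps/2),\rho\big\cd\leq F(\rho_0,\rho)+\big\cg\log(T_\eps u(1-\eps)+A\eps),\rho_0\big\cd<\infty .
\end{equation}
So $\theta^+\in L^1(\rho)$, and the left-hand side is at least $\cg\theta,\rho\cd+|\rho|\log a_\eps$. Letting $\eps\to0$ gives the first point. For the second one, \eqref{eq:forward} bounds the last bracket by $\cg\log(e^{\lambda\eps}u(1)+A\eps),\rho_0\cd$. This quantity is finite and decreases to $\Lambda(\theta)$.

Finally, let $w\in\Sup$, and apply \eqref{eq:key} with $g=w(0)$ and $\eps=\eps_0$. In the proliferating case, Lemma~\ref{lem:reg} gives
\[
\cg\log(1+w(0)),\rho\cd\leq|\rho|\log4+F(\rho_0,\rho)+|\rho_0|\log(B/\eps_0+1).\qedhere
\]
\end{proof}

\section{Uniform integrability and absolute continuity}

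\begin{Lem}\label{lem:ui}
If $\|\rho\|<\infty$, the family $\{\log(1+w(0)):w\in\Sup\}$ is uniformly integrable with respect to $\rho$.
\end{Lem}

\begin{proof}
Let $\eta\in(0,1)$, and choose $w_*\in\Sup$ such that $\cg\log(1+w_*(0)),\rho\cd\geq\|\rho\|-\eta$. Let $w\in\Sup$ and let $E$ be a Borel set. The function $w':=(1-\eta)w_*+\eta w$ belongs to $\Sup$, so $\cg\log(1+w'(0)),\rho\cd\leq\|\rho\|$. We bound $1+w'$ from below by $\eta(1+w)$ on $E$ and by $(1-\eta)(1+w_*)$ outside $E$. This gives
\[
\int_E\log(1+w(0))\D\rho\leq\eta+|\rho|\log\frac1{1-\eta}+\rho(E)\log\frac{1+\max w_*(0)}{\eta}.
\]
The right-hand side does not depend on $w$. Let $\rho(E)\to0$, and then $\eta\to0$.
\end{proof}

\begin{Lem}\label{lem:ac}
Assume that $\Phi$ is finite on $[0,\infty)$. If $\rho_0,\rho\in\M_+$ and $F(\rho_0,\rho)<\infty$, then $\rho\ll\Leb$.
\end{Lem}

\begin{proof}
Let $E$ be a compact null set and $L\geq1$. Set $b:=1+\Phi'(1+eL)$ and $t_0:=1/(2b)$. Take a smooth nondecreasing function $a\leq eL$ on $[0,1]$ with $a(t)=Le^{bt}$ for $t\leq t_0$. Take a smooth $\chi:\T^d\to[0,1]$, equal to $1$ on $E$, whose integral is so small that $\kappa(t):=a(t)T_t\chi\leq s_0/b$ for $t\geq t_0$.

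The function $w:=y+\kappa$ satisfies $f(w)\leq f(y)+b\kappa$. We have $b\kappa=a'T_t\chi$ for $t\leq t_0$, and $b\kappa\leq s_0$ for $t\geq t_0$. By \eqref{eq:y}, $w\in\Sup$. Moreover $w(0)\geq\frac12$ everywhere, $w(0)\geq L$ on $E$, and $w(1)\leq2$. Thus
\[
F(\rho_0,\rho)\geq\rho(E)\log L-(|\rho|+|\rho_0|)\log2 .
\]
Letting $L\to\infty$ gives $\rho(E)=0$.
\end{proof}

\begin{Rem}
The assumption on $\Phi$ is necessary, here and in Corollary~\ref{cor:entire}. If $\Phi(r)=\infty$ for some $r<\infty$, then $w<r$ for all $w\in\Sup$. By \eqref{eq:subadd}, adding a Dirac mass to $\rho_1$ then keeps $\ruot$ finite.
\end{Rem}

\chapter{Equality of the values}\label{chap:value}

In this chapter we prove Theorem~\ref{thm:value} and Corollary~\ref{cor:entire}. We first reduce the problem to the progeny of a single particle. We then solve it with a bound on the final population, and finally remove this bound.

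\section{Reduction to a single ancestor}

Fix $\rho_0\neq0$ and let $\hat R(\mathrm dx,\mathrm d\omega):=\rho_0(\mathrm dx)R^x(\mathrm d\omega)$. A \emph{kernel} is a measurable function $Z\geq0$ on $\T^d\times\Omega$ such that $\E_x[Z(x,\cdot)]=1$ for $\rho_0$-a.e.\ $x$. Its cost and its final intensity are
\[
\Cost(Z):=\int Z\log Z\D\hat R\in[0,\infty],\qquad\I(Z):=\int Z\,M_1\D\hat R .
\]
Note that $\I(Z)\ll\Leb$. We will use the Gibbs inequality $H(P|Q)\geq\E_P[Y]-\log\E_Q[e^Y]$, valid for $Y\in L^1(P)$. Applied for each $x$ with $Y=\cg\log w(0),M_1\cd$, $w\in\Sup$, it shows that
\begin{equation}\label{eq:weak}
F(\rho_0,\I(Z))\leq\Cost(Z)\qquad\text{whenever }|\I(Z)|<\infty .
\end{equation}
The heart of the matter is that this bound is sharp at every absolutely continuous target.

\begin{Prop}\label{prop:kernel}
Let $\rho\ll\Leb$ with $F(\rho_0,\rho)<\infty$. Then $\inf\{\Cost(Z):\I(Z)=\rho\}=F(\rho_0,\rho)$. If $(\rho_0,\rho)$ is rigid, the infimum is attained.
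\end{Prop}

\begin{proof}[Proof of Theorem~\ref{thm:value} and Corollary~\ref{cor:entire}, given Proposition~\ref{prop:kernel}]
Let $P$ be a competitor with finite entropy. Since $P\ll R$, we have $\rho_1\ll\Leb$, and $\rho_0=0$ forces $\rho_1=0$. This proves the second line of the formula. If $\rho_0=\rho_1=0$, both sides equal $-\nu\log R_0(\{0\})$. From now on, $\rho_0\neq0$ and $\rho_1\ll\Leb$.

Disintegrating $P$ with respect to $M_0$, we have
\begin{equation}\label{eq:chain}
H(P|R)=H(P_0|R_0)+\int H(P^\xi|R^\xi)\,P_0(\mathrm d\xi).
\end{equation}
Let $w\in\Sup$. By the branching property,
\[
\log\E_{R^\xi}\big[e^{\cg\log w(0),M_1\cd}\big]=\cg\log u_{w(0)}(1),\xi\cd\leq\cg\log w(1),\xi\cd .
\]
We apply the Gibbs inequality to $P^\xi$, integrate in $\xi$ and take the supremum in $w$. This gives
\begin{equation}\label{eq:lowerP}
H(P|R)\geq H(P_0|R_0)+F(\rho_0,\rho_1).
\end{equation}

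Conversely, take $P_0\ll R_0$ with intensity $\rho_0$, and a kernel $Z$ with $\I(Z)=\rho_1$. For $\xi=\sum_i\delta_{x_i}$, let $P^\xi$ be the law of the sum of independent paths with laws $Z(x_i,\cdot)R^{x_i}$. For $Z=1$ this construction gives $R^\xi$. Since the entropy decreases under push-forward,
\[
H(P^\xi|R^\xi)\leq\sum_iH\big(Z(x_i,\cdot)R^{x_i}\,\big|\,R^{x_i}\big).
\]
So $P:=\int P^\xi\,P_0(\mathrm d\xi)$ has intensities $\rho_0$ and $\rho_1$, and by \eqref{eq:chain},
\begin{equation}\label{eq:upperP}
H(P|R)\leq H(P_0|R_0)+\Cost(Z).
\end{equation}
The theorem follows from \eqref{eq:lowerP}, \eqref{eq:upperP} and Proposition~\ref{prop:kernel}. The corollary follows from the theorem and Lemma~\ref{lem:ac}.
\end{proof}

\section{Bounded populations}

For $n\geq1$, let $\Ker_n$ be the set of kernels of finite cost that vanish on $\{N>n\}$. For a bounded Borel function $\theta$, let
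\[
\Lambda_n(\theta):=\int\log\E_x\big[e^{\cg\theta,M_1\cd}\1_{N\leq n}\big]\,\rho_0(\mathrm dx)\in\R .
\]
This is convex in $\theta$ and nondecreasing in $n$. The next lemma is an instance of Ky Fan's minimax theorem \cite{Fan}. We include the argument.

\begin{Lem}\label{lem:minimax}
Let $\Theta$ be a nonempty convex set of bounded Borel functions, and let $\rho\in\M_+$. Then
\[
\min_{Z\in\Ker_n}\Big\{\Cost(Z)+\sup_{\theta\in\Theta}\cg\theta,\rho-\I(Z)\cd\Big\}=\sup_{\theta\in\Theta}\big\{\cg\theta,\rho\cd-\Lambda_n(\theta)\big\}.
\]
\end{Lem}

\begin{proof}
Let $\mathcal L(Z,\theta):=\Cost(Z)+\cg\theta,\rho-\I(Z)\cd$. By the Gibbs inequality and its equality case,
\begin{equation}\label{eq:gibbs}
\min_{Z\in\Ker_n}\mathcal L(Z,\theta)=\cg\theta,\rho\cd-\Lambda_n(\theta).
\end{equation}
This gives ``$\geq$''. Assume now that the right-hand side in the lemma is a finite number $\ell$.

For $\ell'>\ell$ and $\theta\in\Theta$, let $K_{\theta,\ell'}:=\{Z\in\Ker_n:\mathcal L(Z,\theta)\leq\ell'\}$. As $\cg\theta,M_1\cd$ is bounded on $\{N\leq n\}$, this set is convex and closed in $L^1(\hat R)$, and $\Cost$ is bounded on it. It is therefore weakly compact, by the Dunford--Pettis theorem.

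Suppose that $K_{\theta_1,\ell'}\cap\dots\cap K_{\theta_m,\ell'}=\emptyset$. Then the convex set $\{(\mathcal L(Z,\theta_i))_i:Z\in\Ker_n\}+\R_+^m$ does not meet $(-\infty,\ell']^m$. Separating these two sets gives a convex combination $\theta$ of the $\theta_i$ such that $\mathcal L(\cdot,\theta)\geq\ell'$ on $\Ker_n$, which contradicts \eqref{eq:gibbs}. So the sets $K_{\theta,\ell'}$ have the finite intersection property. Any point in their intersection is a minimizer with value $\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kernel} for rigid pairs]
We use Lemma~\ref{lem:minimax} with $n=1$ and with $\Theta$ the set of all bounded Borel functions. The left-hand side is then the minimum of $\Cost$ over $\{Z\in\Ker_1:\I(Z)=\rho\}$. In view of \eqref{eq:weak}, it suffices to prove that $\cg\theta,\rho\cd-\Lambda_1(\theta)\leq F(\rho_0,\rho)$ for all $\theta\in\Theta$.

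If the mechanism is not proliferating, then $N\leq1$ and $\Lambda_1=\Lambda$, so this is Proposition~\ref{prop:borel}. Otherwise $q_0=0$, so that $N\geq1$, and $|\rho|\leq|\rho_0|$. For $c\geq\sup\theta^+$, Proposition~\ref{prop:borel} applied to $\theta-c$ gives
\[
F(\rho_0,\rho)\geq\cg\theta,\rho\cd-c|\rho_0|-\Lambda(\theta-c)=\cg\theta,\rho\cd-\int\log\E_x\big[e^{\cg\theta,M_1\cd-c(N-1)}\big]\,\rho_0(\mathrm dx).
\]
The exponent is at most $\sup\theta$. By dominated convergence, the last integral tends to $\Lambda_1(\theta)$ as $c\to\infty$.
\end{proof}

\section{Approximation from below}

\begin{Prop}\label{prop:below}
Let $(\rho_0,\rho)$ be flexible, with $\rho\ll\Leb$ and $F:=F(\rho_0,\rho)<\infty$.
\begin{enumerate}
\item There is a potential $\theta\in L^1(\rho)$ such that $\Lambda(\theta)\in\R$ and $\cg\theta,\rho\cd-\Lambda(\theta)=F$.
\item For every $\eta>0$ there is a kernel $Z$ such that
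\[
\I(Z)\leq\rho,\qquad\Cost(Z)\leq F+\eta,\qquad\|\rho-\I(Z)\|\leq\eta .
\]
\end{enumerate}
\end{Prop}

\begin{proof}
By Proposition~\ref{prop:borel}, $\|\rho\|<\infty$. We call $\varrho$ the density of $\rho$.

\step{1}{A penalized problem}
Let $\Theta$ be the set of bounded Borel functions $\theta$ such that $\theta\leq2\log(1+w(0))$ for some $w\in\Sup$. It is convex, because $\Sup$ is convex and the logarithm is concave. The supremum of $\cg\theta,\rho-\I(Z)\cd$ over $\Theta$ equals $2\|\rho-\I(Z)\|$ if $\I(Z)\leq\rho$. It is infinite otherwise, because $\Theta$ contains all the bounded nonpositive Borel functions. By Lemma~\ref{lem:minimax},
\[
m_n:=\min\big\{\Cost(Z)+2\|\rho-\I(Z)\|\ :\ Z\in\Ker_n,\ \I(Z)\leq\rho\big\}=\sup_{\theta\in\Theta}\ \cg\theta,\rho\cd-\Lambda_n(\theta).
\]
By \eqref{eq:subadd} and \eqref{eq:weak}, any kernel with $\I(Z)\leq\rho$ satisfies
\begin{equation}\label{eq:one}
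\Cost(Z)+\|\rho-\I(Z)\|\geq F .
\end{equation}
So $m_n$ decreases to a limit $m_\infty\geq F\geq0$. We will show that $m_\infty=F$.

\step{2}{A strictly admissible kernel}
There are $\bar Z\in\Ker_1$ and $\gamma>0$ such that $\I(\bar Z)\leq(1-\gamma)\rho$. If $q_0>0$, take $\bar Z=\1_{N=0}/\pi_0$, whose intensity is $0$. If $q_0=0$, then $|\rho|>|\rho_0|$, and we choose $L$ so large that $h:=\min(\varrho,L)$ satisfies $\int h>|\rho_0|$. We let $\bar Z(x,\cdot)R^x$ be the law of a Brownian particle that does not branch and whose final position has density $h/\int h$. The function $\bar Z$ is bounded because the kernel of $T_1$ is bounded from below, and $\I(\bar Z)$ has density $|\rho_0|\,h/\int h$.

In particular, $m_n\leq\Cost(\bar Z)+2\|\rho\|<\infty$.

\step{3}{Compactness of the potentials}
Choose $\theta_n\in\Theta$ such that $\cg\theta_n,\rho\cd-\Lambda_n(\theta_n)\geq m_\infty-1/n$. We have $\cg\theta_n^+,\rho\cd\leq2\|\rho\|$. By \eqref{eq:gibbs},
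\[
-1\leq\Cost(\bar Z)+\cg\theta_n,\rho-\I(\bar Z)\cd\leq\Cost(\bar Z)+2\|\rho\|-\gamma\cg\theta_n^-,\rho\cd .
\]
So $(\theta_n)$ is bounded in $L^1(\rho)$. By Koml\'os' theorem \cite{Kom}, the Ces\`aro means of a subsequence converge $\rho$-a.e.\ to some $\theta\in L^1(\rho)$. Let $\tilde\theta_j\in\Theta$ be the average of the terms of ranks $j+1,\dots,2j$ in this subsequence. Then $\tilde\theta_j\to\theta$ $\rho$-a.e.\ as well. Since $\Lambda_j$ is convex and $\Lambda_j\leq\Lambda_n$ for $n\geq j$,
\begin{equation}\label{eq:tilde}
\cg\tilde\theta_j,\rho\cd-\Lambda_j(\tilde\theta_j)\geq m_\infty-1/j .
\end{equation}
We take $\theta$ real-valued on $\{\varrho>0\}$ and equal to $-\infty$ on $\{\varrho=0\}$. Then $\liminf_j\tilde\theta_j\geq\theta$ Lebesgue-a.e.

\step{4}{Passage to the limit}
By Lemma~\ref{lem:ui}, the positive parts $\tilde\theta_j^+$ are uniformly integrable with respect to $\rho$. Applying Fatou's lemma to the negative parts, we get $\limsup_j\cg\tilde\theta_j,\rho\cd\leq\cg\theta,\rho\cd$. By Fatou's lemma again, for every $x$,
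\[
\liminf_j\E_x\big[e^{\cg\tilde\theta_j,M_1\cd}\1_{N\leq j}\big]\geq u_{e^\theta}(1,x).
\]
The number $\pi_0+c_0\int e^\theta$ is positive, because $q_0>0$ or $\rho\neq0$. By \eqref{eq:lower}, for large $j$ the expectations above are bounded from below by a positive constant independent of $x$ and $j$. We may thus apply Fatou's lemma to their logarithms, and obtain $\liminf_j\Lambda_j(\tilde\theta_j)\geq\Lambda(\theta)>-\infty$. Now \eqref{eq:tilde} gives
\[
F\leq m_\infty\leq\cg\theta,\rho\cd-\Lambda(\theta).
\]
In particular $\Lambda(\theta)$ is finite, and the right-hand side is at most $F$ by Proposition~\ref{prop:borel}. This proves the first point, and that $m_\infty=F$.

For the second point, take $n$ such that $m_n\leq F+\eta$, and a minimizer $Z$ in the definition of $m_n$. Subtracting \eqref{eq:one} from $\Cost(Z)+2\|\rho-\I(Z)\|\leq F+\eta$ gives $\|\rho-\I(Z)\|\leq\eta$.
\end{proof}

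\section{Reaching the target exactly}

\begin{proof}[Proof of Proposition~\ref{prop:kernel} for flexible pairs]
Fix $\eta>0$ and set $\rho^1:=\rho$. Suppose that $\rho^k\geq\rho$ is absolutely continuous and that $F(\rho_0,\rho^k)<\infty$. The pair $(\rho_0,\rho^k)$ is flexible. Let $Z_k$ be given by Proposition~\ref{prop:below} for this pair, with tolerance $2^{-k}\eta$. We add what it misses to the next target:
\[
\rho^{k+1}:=\rho^k+\big(\rho^k-\I(Z_k)\big).
\]
This measure is absolutely continuous and at least $\rho$. By \eqref{eq:subadd},
\[
F(\rho_0,\rho^{k+1})\leq F(\rho_0,\rho^k)+2^{-k}\eta,\qquad|\rho^{k+1}|\leq|\rho^k|+2^{-k}\eta/\log2 .
\]
So the induction goes on, the masses $|\rho^k|$ are bounded, and $\Cost(Z_k)\leq F(\rho_0,\rho)+\eta$ for all $k$. Since $\rho^k=\frac12\I(Z_k)+\frac12\rho^{k+1}$, we have for all $n$
\[
\rho=\sum_{k=1}^n2^{-k}\I(Z_k)+2^{-n}\rho^{n+1},
\]
and the mass of the last term tends to $0$. The kernel $Z:=\sum_{k\geq1}2^{-k}Z_k$ therefore satisfies $\I(Z)=\rho$. By Jensen's inequality, $\Cost(Z)\leq F(\rho_0,\rho)+\eta$. Together with \eqref{eq:weak}, this concludes the proof.
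\end{proof}

\chapter{Existence and loss of minimizers}\label{chap:min}

We first prove the criterion of Theorem~\ref{thm:structure}. We then use it to prove the two parts of Theorem~\ref{thm:binary}.

\section{Proof of Theorem~\ref{thm:structure}}

By Theorem~\ref{thm:value}, $\rho_1\ll\Leb$, and both $\Init(\rho_0)$ and $F:=F(\rho_0,\rho_1)$ are finite. By \eqref{eq:lowerP}, the initial law of a minimizer must be optimal for $\Init(\rho_0)$. For rigid pairs the converse follows from \eqref{eq:upperP} and Proposition~\ref{prop:kernel}. Assume now that the pair is flexible. An optimal potential exists by Proposition~\ref{prop:below}. Let $\theta$ be any of them.

\step{1}{Minimizing sequences}
For a potential $\theta'\in L^1(\rho_1)$ with $\Lambda(\theta')\in\R$, define the kernel $Z_{\theta'}:=e^{\cg\theta',M_1\cd}/u_{e^{\theta'}}(1,x)$. If $Z$ is a kernel of finite cost with $\I(Z)\leq\rho_1$, then $\log Z_{\theta'}$ is integrable with respect to $Z\hat R$, and
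\begin{equation}\label{eq:pyth}
\int\Big(Z\log\frac{Z}{Z_{\theta'}}-Z+Z_{\theta'}\Big)\D\hat R=\Cost(Z)-\cg\theta',\I(Z)\cd+\Lambda(\theta').
\end{equation}
By Proposition~\ref{prop:kernel}, there are kernels $Z_n$ with $\I(Z_n)=\rho_1$ and $\Cost(Z_n)\to F$. For $Z=Z_n$ and $\theta'=\theta$, the right-hand side of \eqref{eq:pyth} tends to $0$. By Pinsker's inequality, $Z_n\to Z_\theta$ in $L^1(\hat R)$, and we may assume that the convergence holds a.e. In particular $Z_\theta$ does not depend on the choice of $\theta$. By Fatou's lemma, $\Cost(Z_\theta)\leq F$ and $\I(Z_\theta)\leq\rho_1$, that is, $\mu\geq0$.

\step{2}{The cost of the missing mass}
Taking $Z=Z_\theta$ and $\theta'=\theta$ in \eqref{eq:pyth} gives
\[
F=\Cost(Z_\theta)+\cg\theta,\mu\cd .
\]
Now take $\theta'=\log w(0)$ with $w\in\Sup$. The integrand in \eqref{eq:pyth} is nonnegative, so Fatou's lemma along $(Z_n)$ yields
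\[
\Cost(Z_\theta)-\cg\theta',\I(Z_\theta)\cd\leq F-\cg\theta',\rho_1\cd .
\]
This means that $\cg\theta',\mu\cd\leq\cg\theta,\mu\cd$. Hence $S(\mu)\leq\cg\theta,\mu\cd<\infty$, and equality holds by the first point of Proposition~\ref{prop:borel}. This proves the two formulas of the theorem.

\step{3}{Attainment}
Let $P$ be a competitor with finite entropy. For $P_0$-a.e.\ $\xi$, set
\[
Q^\xi:=\exp\big(\cg\theta,M_1\cd-\cg\log u_{e^\theta}(1),\xi\cd\big)\cdot R^\xi .
\]
By the branching property, this is the law of the sum of independent paths with laws $Q^x$, where $x$ runs over the particles of $\xi$. The logarithm of this density is $P$-integrable, with expectation $\cg\theta,\rho_1\cd-\Lambda(\theta)=F$. So \eqref{eq:chain} becomes
\[
H(P|R)=H(P_0|R_0)+F+\int H(P^\xi|Q^\xi)\,P_0(\mathrm d\xi).
\]
By Theorem~\ref{thm:value}, $P$ is optimal if and only if $P_0$ is optimal and $P^\xi=Q^\xi$ for $P_0$-a.e.\ $\xi$. The law $\int Q^\xi\,P_0(\mathrm d\xi)$ has final intensity $\rho_1-\mu$, so this forces $\mu=0$. Conversely, if $\mu=0$ and $P_0$ is optimal, this law is a minimizer by \eqref{eq:upperP}.\qed

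\section{Proof of Theorem~\ref{thm:binary}: existence in dimensions one and two}

From now on, $\Phi(z)=q_0+q_2z^2$. By Theorem~\ref{thm:structure}, it suffices to consider a flexible pair and to show that $\mu=0$. Let $\theta$ be an optimal potential, $g:=e^\theta$ and $u:=u_g$. The idea is that $g$ can be increased without causing blow-up, which is incompatible with $\mu\neq0$.

\step{1}{The function $u$ is square integrable}
Let $m(x):=\E_{Q^x}[N]$, so that $\int m\D\rho_0\leq|\rho_1|$. Since $\rho_0\geq c\,\Leb$, we have $m\in L^1(\T^d)$. For a.e.\ $x$ and all $\eps\in(0,\eps_0]$, Jensen's inequality and Lemma~\ref{lem:reg} give
\[
a_\eps^{\,m(x)}\leq\E_{Q^x}\big[a_\eps^N\big]=\frac{u_{a_\eps g}(1,x)}{u(1,x)}\leq\frac{B/\eps+1}{u(1,x)} .
\]
We have $a_\eps\geq e^{-2(A+1)\eps}$. Choosing $\eps=\eps_0/(1+m(x))$, we obtain $u(1,x)\leq C(1+m(x))$. So $u(1)\in L^1(\T^d)$. Integrating \eqref{eq:mild} in space at $t=1$ shows that $u\in L^2([0,1]\times\T^d)$.

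\step{2}{Increasing the datum}
In this step, $\|\cdot\|_p$ is the norm of $L^p([0,1]\times\T^d)$. Let $\Gamma h(t):=\int_0^tT_{t-s}h(s)\D s$. As $d\leq2$, for $t\leq1$ the operator $T_t$ maps $L^{4/3}(\T^d)$ to $L^4(\T^d)$ with norm at most $Ct^{-1/2}$. The Hardy--Littlewood--Sobolev inequality in the time variable gives $\|\Gamma h\|_4\leq C_0\|h\|_{4/3}$.

For $b>0$ let $\|v\|_*:=\|e^{-bt}v\|_4$. For $v\geq0$ and $L>0$, we use $u\leq u\1_{u>L}+L$, H\"older's inequality, and Young's inequality in time for the bounded part. We find
\[
\|\Gamma(uv)\|_*\leq\Big(C_0\|u\1_{u>L}\|_2+\frac Lb\Big)\|v\|_*,\qquad\|\Gamma(v^2)\|_*\leq C_0e^b\|v\|_*^2 .
\]
Choose $L$, and then $b$, so large that the factor in parentheses is at most $1/(4q_2)$. For $\eta>0$, define the nondecreasing sequence
\[
v_0:=0,\qquad v_{n+1}:=\eta+q_2\,\Gamma(2uv_n+v_n^2).
\]
It satisfies $\|v_{n+1}\|_*\leq\eta+\frac12\|v_n\|_*+q_2C_0e^b\|v_n\|_*^2$. If $\eta$ is small enough, then $\|v_n\|_*\leq4\eta$ for all $n$. The pointwise limit $v$ belongs to $L^4$ and solves $v=\eta+q_2\Gamma(2uv+v^2)$ everywhere. In particular $v(1)\in L^1(\T^d)$.

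Since $\Phi(u+v)=\Phi(u)+q_2(2uv+v^2)$, the function $u+v$ satisfies \eqref{eq:mild} with ``$\geq$'' and with datum $g+\eta$. Hence $u_{g+\eta}(1)\leq u(1)+v(1)$, which is not identically infinite.

\step{3}{Conclusion}
By Proposition~\ref{prop:borel} and Theorem~\ref{thm:structure},
\[
\cg\log(g+\eta),\mu\cd\leq S(\mu)=\cg\log g,\mu\cd .
\]
As $\log g\in L^1(\mu)$, this forces $\mu=0$.\qed

\section{Proof of Theorem~\ref{thm:binary}: loss of minimizers}

If $\rho_0$ does not have full support, any $x_0$ outside the support satisfies the assumption. If $d\geq3$ and $2<\alpha<d$, almost every $x_0$ does, by Fubini's theorem. By translation we assume that $x_0=0$, and we write $|x|$ for the distance to $0$.

We construct a potential for which the FKPP equation blows up exactly at time $1$, but whose tilted process has a finite intensity. Fix $\gamma\in(1,2)$ so close to $2$ that $\beta:=2/(\gamma-1)>2$ satisfies $2\beta-2\leq\alpha$.

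\step{1}{A solution that blows up}
Let $z_*\geq1$ be the largest root of $f$. Choose $a>z_*$ so close to $z_*$ that the solution of $z'=f(z)$ starting from $a$ lives beyond time $1$. Let $U$ be the maximal classical solution of
\[
\partial_tU=\tfrac\nu2\Delta U+f(U),\qquad U(0,x)=a+\delta\sum_{i=1}^d\cos(2\pi x_i).
\]
For $\delta>0$ small, comparison with the ordinary differential equation shows that $U\geq1$ and that the blow-up time $t_*$ belongs to $(1,\infty)$. Moreover $\partial_tU(0)>0$, so $\partial_tU>0$ on $[0,t_*)$ by the maximum principle. By uniqueness, $U$ is even in each variable $x_i$.

\step{2}{Upper bound on the profile}
We follow the method of \cite{FM}. Fix $i$. On the strip $0\leq x_i\leq\frac12$, consider
\[
J:=\partial_iU+\kappa(t)\,\sigma(x_i)\,U^\gamma,\qquad\sigma(x_i):=\sin(2\pi x_i),\qquad\kappa(t):=\kappa_0e^{-Kt},
\]
with $0<\kappa_0\leq1$ and $K>0$. Set $b:=f'(U)-\nu\gamma\kappa\sigma'U^{\gamma-1}$. A direct computation, in which we drop a nonpositive multiple of $|\nabla U|^2$, gives
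\[
\partial_tJ-\tfrac\nu2\Delta J\leq bJ+\kappa\sigma U^\gamma\Big(\gamma\frac{f(U)}U-f'(U)+2\pi\nu\gamma U^{\gamma-1}+2\pi^2\nu-K\Big).
\]
The leading term in the parentheses is $-(2-\gamma)q_2U$, and $U\geq1$. So the parentheses are nonpositive if $K$ is large enough. The function $J$ vanishes for $x_i\in\{0,\frac12\}$, and $J(0)=\sigma\,(\kappa_0U(0)^\gamma-2\pi\delta)\leq0$ if $\kappa_0$ is small. By the maximum principle, $J\leq0$ on $[0,t_*)$.

In particular, $W(t):=\max U(t)$ equals $U(t,0)$. This function is continuous and increases to $\infty$ as $t\to t_*$. Integrating $\partial_i(U^{1-\gamma})\geq(\gamma-1)\kappa(t_*)\sigma$ gives $U^{1-\gamma}\geq c\,x_i^2$ for $|x_i|\leq\frac12$. As this holds for each $i$,
\begin{equation}\label{eq:Uup}
U(t,x)\leq C|x|^{-\beta}\qquad\text{for all }t<t_* .
\end{equation}

\step{3}{Two consequences of parabolic regularity}
Let $t\in[\frac12,t_*)$ and $r\leq\frac12$, and suppose that $U\leq r^{-2}$ on $(t-r^2,t]\times B(x,r)$. The function $(s,x')\mapsto r^2U(t+r^2s,x+rx')$ is bounded by $1$ on the unit cylinder, where it solves a semilinear heat equation with bounded coefficients. Interior estimates give
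\[
|\nabla U(t,x)|\leq Cr^{-3},\qquad\partial_tU(t,x)\leq Cr^{-4}.
\]
By \eqref{eq:Uup}, we may take $r=c|x|^{\beta/2}$ with $c$ small. Therefore
\begin{equation}\label{eq:Ut}
\partial_tU(t,x)\leq C|x|^{-2\beta}\qquad\text{for }t\in[\tfrac12,t_*).
\end{equation}
We may also take $r=\frac12W(t)^{-1/2}$, which gives $|\nabla U(t)|\leq CW(t)^{3/2}$. Hence $U(t,x)\geq W(t)/2$ when $|x|\leq c_1W(t)^{-1/2}$, for some $c_1>0$. For small $x\neq0$, we choose $t$ such that $W(t)=c_1^2|x|^{-2}$. For the other $x$, we use $U\geq1$. We obtain
\begin{equation}\label{eq:Ulow}
\sup_{t<t_*}U(t,x)\geq c|x|^{-2}.
\end{equation}

\step{4}{The tilted process has a finite intensity}
Let $g:=U(t_*-1)$ and $\theta:=\log g$, which are smooth, and let $u:=u_g$. For $t<1$ we have $u(t)\leq U(t_*-1+t)$ by minimality. Equality follows from the uniqueness of bounded solutions of \eqref{eq:mild}. Likewise, for $s\leq0$, $u_{e^sg}$ is on $[0,1)$ the classical solution with datum $e^sg$. Differentiating at $s=0$ from the left, we see that
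\[
z(t,x):=\E_x\big[|M_t|\,e^{\cg\theta,M_t\cd}\big]
\]
solves $\partial_tz=\frac\nu2\Delta z+f'(u)z$ on $[0,1)$, with $z(0)=g$. The function $\partial_tu$ solves the same linear equation, and it is continuous and positive at time $0$. So $z\leq C\,\partial_tu$ on $[0,1)$.

Almost surely $M_t\to M_1$ as $t\to1$. Fatou's lemma, \eqref{eq:Uup} and \eqref{eq:Ut} then give
\[
u(1,x)\leq C|x|^{-\beta},\qquad z(1,x)\leq C|x|^{-2\beta}.
\]
On the other hand, fix $t<t_*$. For small $\eps$, \eqref{eq:forward} and the monotonicity of $U$ give $u(1)\geq e^{-\lambda\eps}T_\eps U(t)$. Letting $\eps\to0$ and using \eqref{eq:Ulow}, we get $u(1,x)\geq c|x|^{-2}$. Thus $\Lambda(\theta)\in\R$, and the kernel $Z_\theta:=e^{\cg\theta,M_1\cd}/u(1,x)$ satisfies
\[
|\I(Z_\theta)|=\int\frac{z(1,x)}{u(1,x)}\,\rho_0(\mathrm dx)\leq C\int|x|^{2-2\beta}\rho_0(\mathrm dx)<\infty .
\]
As $\theta$ is bounded, $\Cost(Z_\theta)=\cg\theta,\I(Z_\theta)\cd-\Lambda(\theta)$.

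\step{5}{Construction of the target}
Let $\mathcal D$ be the set of $\theta'\in C(\T^d)$ such that $\theta'\leq\log w(0)$ for some $w\in\Sup$. It is convex, and it has nonempty interior because it contains all the nonpositive functions. It does not contain $\theta$, since $u$ is unbounded. By the Hahn--Banach theorem, there is a signed measure $\mu\neq0$ such that $\cg\theta',\mu\cd\leq\cg\theta,\mu\cd$ for all $\theta'\in\mathcal D$.

Testing with nonpositive functions shows that $\mu\geq0$. Testing with $\log w(0)$ shows that $S(\mu)\leq\cg\theta,\mu\cd<\infty$. By Lemma~\ref{lem:ac}, $\mu\ll\Leb$. Set
\[
\rho_1:=\I(Z_\theta)+\mu\ll\Leb .
\]
By \eqref{eq:subadd} and \eqref{eq:weak},
\[
F(\rho_0,\rho_1)\leq\Cost(Z_\theta)+\cg\theta,\mu\cd=\cg\theta,\rho_1\cd-\Lambda(\theta).
\]
The converse inequality holds by Proposition~\ref{prop:borel}. So $\theta$ is an optimal potential for $(\rho_0,\rho_1)$, and $\BrSch(\rho_0,\rho_1)$ is finite by Theorem~\ref{thm:value}. The pair is flexible: if $q_0=0$, then $N\geq1$, so that $|\rho_1|>|\I(Z_\theta)|\geq|\rho_0|$. The measure associated with $\theta$ in Theorem~\ref{thm:structure} is $\mu\neq0$. Therefore there is no minimizer.\qed

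\end{document}
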